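\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rrule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\ldelete}{\textsc{Line-Graph Edge Deletion}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}

\title{A Short Proof of a Quartic Kernel for Line Graph Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \ldelete{} one has to decide whether a given graph can be turned into a line
graph by removing at most $k$ edges. Eiben and Lochet (ESA 2020) proved that this
problem has a kernel with $\bigO{k^5}$ vertices. We give a short proof of their
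theorem, which also lowers the bound to $\bigO{k^4}$ vertices. The only outside
result it uses is Krausz's description of line graphs by clique partitions.
\end{abstract}

\section{Introduction}

An edge deletion problem is specified by a graph class $\mathcal{G}$: given a graph
$G$ and an integer $k$, we want to reach $\mathcal{G}$ by removing at most $k$ edges
of $G$. If $\mathcal{G}$ has finitely many minimal forbidden induced subgraphs, then
the problem is fixed-parameter tractable~\cite{Cai96}. Polynomial kernels are harder
to come by, since a deletion may create new obstructions, whose removal creates
further ones. Under standard complexity assumptions, many of these problems have no
polynomial kernel~\cite{KratschW13,CaiCai15}.

Claw-free graphs and their subclasses have received particular attention. Cygan et
al.~\cite{CyganPPLW17} found a polynomial kernel for deletion to \{claw,
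diamond\}-free graphs, which are the line graphs of triangle-free graphs, and Li,
Peng, and Yang~\cite{LiPY} obtained one with $\bigO{k^3}$ vertices. For the class of
all line graphs, Eiben and Lochet~\cite{EibenL20} answered a question of H\"uffner
with a kernel on $\bigO{k^5}$ vertices. Very recently, Yuan, Sheng, and
Xiao~\cite{YuanSX26} gave a polynomial kernel for \textsc{Claw-free Edge Deletion}.
For line graphs, we know of no proof other than that of~\cite{EibenL20}, and of no
better bound. Here we give a simpler proof of a stronger statement.

\begin{theorem}\label{thm:main}
\ldelete{} has a kernel with $\bigO{k^4}$ vertices.
\end{theorem}

\subsubsection*{Overview of the Algorithm}

By Krausz's theorem, we are looking for edge-disjoint cliques that cover all but $k$
edges and use no vertex more than twice. We give each vertex a capacity, initially
two, and reduce the instance by \emph{committing} cliques that some solution is known
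to use: we erase the edges of the clique and lower the capacities of its vertices. We
commit a clique in two situations. The first is that it is large, and this rule
brings the maximum degree down to $\bigO{k}$. The second is that it extends to a
clique partition of its surroundings. When neither rule applies, every vertex is
within distance three of one of the $k$ uncovered edges, so only $\bigO{k^4}$
vertices remain. At the end we replace the capacities by new large cliques.

Several ideas come from earlier work. Eiben and Lochet~\cite{EibenL20} also work with
Krausz partitions, and they show that large cliques are never damaged and that
deletions need only propagate a constant distance. Both facts have counterparts
in~\cite{CyganPPLW17}, and rules that erase the edges of a distant clique appear
in~\cite{LiPY,EibenL20}. Eiben and Lochet further identify ``bad triangles'' as the
main obstacle, and remove them by rebuilding the three cliques around such a
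triangle. Lemma~\ref{lem:foreign} follows this plan, with a different replacement and
a different count. Growing a Krausz partition from one clique is familiar from line
graph recognition~\cite{Roussopoulos73}, and passing through an annotated problem is
a standard technique in kernelization.

The simplification has two sources. First, with capacities a rule only has to be
justified for one clique at a time. We therefore need no modulator, no analysis of
how a modulator attaches to the rest of the graph, and no marking of vertices with a
subsequent lifting of solutions. Beineke's forbidden subgraphs, Whitney's theorem,
and recognition algorithms are not used either. Second, a single explicit exchange,
applied twice, replaces the three successive normalizations of an optimal solution
in~\cite[Section~4]{EibenL20}.

\section{Preliminaries}

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and the closed
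neighborhood of a vertex $v$. A clique is regarded as a set of vertices, and an edge
\emph{lies in} a set if both of its endpoints do.

\paragraph{Kernelization.}
A \emph{kernel} is a polynomial-time algorithm that maps an instance with parameter
$k$ to an instance of the same problem with the same answer, whose size and parameter
are bounded in terms of $k$. A reduction rule is \emph{safe} if it preserves the
answer. To \emph{reject} is to output a fixed no-instance, such as the claw with
$k=0$.

\paragraph{Line graphs.}
The line graph of a graph $H$ has the edges of $H$ as its vertices, two of them being
adjacent when they have a common endpoint. Our problem is the following.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\ldelete\\[4pt]
\begin{tabular}{@{}lp{0.78\textwidth}}
Input: & A graph $G$ and an integer $k\ge 0$.\\
Parameter: & $k$.\\
Question: & Can $G$ be made a line graph by deleting at most $k$ edges?
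\end{tabular}
\end{minipage}}
\end{center}

\begin{theorem}[Krausz~\cite{Krausz43}; see {\cite[Theorem~8.4]{Harary69}}]
\label{thm:krausz}
A graph is a line graph if and only if it has a family of cliques such that every
edge lies in exactly one of them and every vertex in at most two.
\end{theorem}

\section{Structure of Clique Packings}

A \emph{capacitated instance} is a triple $(G,b,k)$ with
$b\colon V(G)\to\{0,1,2\}$. A \emph{packing} is a set $\PP$ of cliques of $G$, each
with at least two vertices, such that no two members share an edge and every vertex
$v$ is in at most $b(v)$ members. The packing \emph{covers} the edges that lie in its
members. Its \emph{cost} is the number of uncovered edges, and it is \emph{optimal}
if its cost is minimum. A \emph{solution} is a packing of cost at most $k$. By
Theorem~\ref{thm:krausz}, $(G,k)$ is a yes-instance of \ldelete{} exactly when
$(G,b,k)$ with $b\equiv 2$ has a solution.

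Two members of a packing have at most one vertex in common, which gives the
following.

\begin{observation}\label{obs:two}
Let $\PP$ be a packing, $X\in\PP$, and $u\notin X$. Each member of $\PP$ contains at
most one edge between $u$ and $X$. Hence $\PP$ covers at most two such edges.
\end{observation}

A packing covers no edge at a vertex of capacity zero, so our first rule is safe.

\begin{rrule}\label{rule:trivial}
If a vertex $v$ is isolated or has $b(v)=0$, delete $v$ and decrease $k$ by its
degree. Reject if $k$ becomes negative.
\end{rrule}

This rule takes priority over the others, so from now on all capacities are positive.
To \emph{commit} a clique $C$ with $|C|\ge2$ is to delete all edges lying in $C$ and
to decrease $b$ by one on $C$. The map $\PP\mapsto\PP\setminus\{C\}$ is a
cost-preserving bijection from the packings that contain $C$ to the packings of the
new instance. Thus \emph{committing $C$ is safe provided that, if there is a
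solution, there is one containing $C$}.

We only try to commit cliques from a short list. A \emph{candidate} is a clique that
either has exactly two vertices or equals $N[x]\cap N[y]\cap N[z]$ for three distinct
vertices $x,y,z$ in it. Candidates can be listed in polynomial time, and those of the
second kind are maximal cliques.

\begin{lemma}\label{lem:large}
A maximal clique $K$ with $|K|\ge 3k+4$ belongs to every solution.
\end{lemma}

\begin{proof}
Suppose that $\PP$ is a solution and $K\notin\PP$. For every $X\in\PP$, maximality
gives a vertex $u\in K\setminus X$. Of the edges between $u$ and $X\cap K$, at most
two are covered (Observation~\ref{obs:two}) and at most $k$ are uncovered, so
$|X\cap K|\le k+2$. Consequently, a vertex of $K$ is incident with at most $2(k+1)$
covered edges and at most $k$ uncovered edges inside $K$. This gives $|K|\le 3k+3$, a
contradiction.
\end{proof}

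By Lemma~\ref{lem:large}, the next rule is safe.

\begin{rrule}\label{rule:large}
If a candidate has at least $3k+4$ vertices, commit it.
\end{rrule}

\section{Bounding the Distance from the Deleted Edges}

Suppose that a packing contains a clique $D$ and covers all edges at a vertex
$u\in D$. The edges at $u$ that leave $D$ must then lie in a single member. So the set
\[
  D^u=\{u\}\cup\bigl(N(u)\setminus D\bigr)
\]
is either $\{u\}$ or the second member containing $u$. This suggests how to grow a
packing from a candidate $C$. Using the same formula for arbitrary vertex sets $D$,
let
\[
  \QQ_0(C)=\{C\},\qquad
  \QQ_{i+1}(C)=\QQ_i(C)\cup\{D^u : u\in D\in\QQ_i(C),\ |D^u|\ge2\}.
\]
The family $\QQ_3(C)$ can be computed in polynomial time. Our goal in this section is
to show that $C$ can be committed whenever $\QQ_3(C)$ is a packing. So fix such a
candidate $C$, and write $\QQ_i=\QQ_i(C)$ and $\QQ=\QQ_3$.

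\begin{observation}\label{obs:local}
Let $D\in\QQ_i$ with $i\le 2$.
\begin{enumerate}
\item[(i)] $\QQ$ covers every edge with an endpoint in $D$, and every member of $\QQ$
that meets $D$ belongs to $\QQ_{i+1}$.
\item[(ii)] If a clique $K\not\subseteq D$ shares an edge with $D$, then $K$ is a
triangle whose edges lie in three distinct members of $\QQ$.
\end{enumerate}
\end{observation}

\begin{proof}
An edge at $u\in D$ lies in $D$ or in $D^u$, and in the latter case
$D^u\in\QQ_{i+1}$. As members of $\QQ$ share no edge, no other member contains $u$.
This proves (i).

For (ii), let $w\in K\setminus D$. All edges between $w$ and $K\cap D$ are covered by
$\QQ$, so Observation~\ref{obs:two} shows that $K\cap D$ consists of exactly two
vertices $u,v$. Now $D$, $D^u$, $D^v$ are distinct members of $\QQ$, and
$w\in D^u\cap D^v$. Since $|D^u\cap D^v|\le1$, there is only one such $w$.
\end{proof}

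We now describe how to make an arbitrary packing follow $\QQ$ on a chosen set of
cliques.

\begin{definition}[exchange]
Let $\PP$ be a packing and $\RR\subseteq\QQ_2$. An \emph{$\RR$-edge} is an edge lying
in a member of $\RR$. A member of $\PP$ is \emph{discarded} if it contains an
$\RR$-edge, and \emph{kept} otherwise. A vertex $v$ is \emph{available} if it is in
fewer than $b(v)$ kept cliques, and \emph{free} if it is in none. For $D\in\QQ$ put
\[
 D'=\begin{cases}
   \{v\in D: v\text{ is available}\} & \text{if } D\in\RR,\\
   \{v\in D: v\text{ is free}\}      & \text{if } D\notin\RR.
 \end{cases}
\]
The family $\PP_\RR$ consists of the kept cliques and all sets $D'$ with $|D'|\ge2$.
\end{definition}

Free vertices are available, and so are all vertices of discarded cliques. Hence we
can read off three properties from the definition.
\begin{enumerate}
\item[(a)] If all edges at $v$ are $\RR$-edges, then $v$ is free. By
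Observation~\ref{obs:local}(i), this applies to every vertex that is in two members
of $\RR$.
\item[(b)] $\PP_\RR$ covers every $\RR$-edge with two available endpoints. In
particular, it covers every $\RR$-edge covered by $\PP$.
\item[(c)] $\PP_\RR$ covers every edge that is covered by $\QQ$ and has two free
endpoints.
\end{enumerate}

\begin{lemma}\label{lem:exchange}
$\PP_\RR$ is a packing.
\end{lemma}

\begin{proof}
No two kept cliques share an edge, and no two of the sets $D'$ do. A kept clique
shares no edge with $D'$ if $D\in\RR$, and no vertex with $D'$ if $D\notin\RR$.

It remains to check the capacities. A free vertex is in no more members of $\PP_\RR$
than of $\QQ$. A vertex that is not free is in at most one member of $\RR$, by (a).
It therefore joins at most one set $D'$, and does so only if it is available.
\end{proof}

Call an edge \emph{lost} if it is covered by $\PP$ but not by $\PP_\RR$, and
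\emph{gained} in the opposite case. Call a clique \emph{foreign} if it is contained
in no member of $\QQ$. By (b), a lost edge lies in a discarded clique and is not an
$\RR$-edge. That clique thus shares an edge with a member of $\RR$ without being
contained in it, and Observation~\ref{obs:local}(ii) yields one more property.
\begin{enumerate}
\item[(d)] Every lost edge lies in a discarded foreign triangle.
\end{enumerate}
Foreign triangles play the role of the bad triangles of~\cite{EibenL20}. We first use
the exchange to get rid of those near $C$.

\begin{lemma}\label{lem:foreign}
There is an optimal packing in which no foreign member shares an edge with a member
of $\QQ_1$.
\end{lemma}

\begin{proof}
Choose an optimal packing $\PP$ with as few foreign members as possible, and suppose
that a foreign $T\in\PP$ shares an edge with $D_1\in\QQ_1$. By
Observation~\ref{obs:local}, $T$ is a triangle whose edges lie in distinct cliques
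$D_1,D_2,D_3\in\QQ_2$. Perform the exchange with $\RR=\{D_1,D_2,D_3\}$. Each vertex
of $T$ is in two members of $\RR$, so all edges at $T$ are $\RR$-edges and the
vertices of $T$ are free. The exchange discards $T$ and adds no foreign clique. We
reach a contradiction by showing that it gains at least as many edges as it loses.

Let $U$ be the set of available vertices in $(D_1\cup D_2\cup D_3)\setminus T$. For
$u\in U$, let $p(u)$ be the number of members of $\PP$ that contain $u$ and are
disjoint from $T$.

\smallskip\noindent\emph{Gained edges.}
A vertex $u\in U\cap D_i$ is joined by $\RR$-edges to the two vertices of
$T\cap D_i$, and $\PP_\RR$ covers both edges by (b). At most $2-p(u)$ members of
$\PP$ contain $u$ and meet $T$, so by Observation~\ref{obs:two}, $\PP$ covers at most
$2-p(u)$ edges between $u$ and $T$. Hence at least $p(u)$ edges between $u$ and $T$
are gained, and at least $\sum_{u\in U}p(u)$ edges are gained in total.

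\smallskip\noindent\emph{Lost edges.}
We charge each lost edge to one of its endpoints in $U$. By (d), it suffices to
consider each discarded triangle $K=\{u,v,w\}$ that contains a lost edge. No
$\RR$-edge is lost, so $K\ne T$ and $|K\cap T|\le1$.
\begin{itemize}
\item If $K\cap T=\emptyset$, name the vertices so that $uv$ is an $\RR$-edge. Then
$u,v\in U$. Charge $uw$ to $u$ if it is lost, and charge $vw$ to $v$ if it is lost.
\item If $K\cap T=\{w\}$, then $uw$ and $vw$ are $\RR$-edges. So $u,v\in U$, and the
lost edge is $uv$. It is covered by $\QQ$ by Observation~\ref{obs:local}(i), so by
(c) it has an endpoint that is not free. Charge it to such an endpoint.
\end{itemize}
In both cases, $K$ charges each of its vertices at most once. Now consider any
$u\in U$. If $u$ is free, then it is charged only by triangles disjoint from $T$, and
hence at most $p(u)$ times. Otherwise $u$ is in a kept clique. This clique avoids the
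free vertices of $T$, so $p(u)\ge1$. Moreover, $u$ is then in at most one discarded
clique, so it is charged at most once. Thus at most $\sum_{u\in U}p(u)$ edges are
lost.
\end{proof}

A second application of the exchange justifies our last rule.

\begin{rrule}\label{rule:local}
If $C$ is a candidate and $\QQ_3(C)$ is a packing, commit $C$.
\end{rrule}

\begin{proof}[Proof of safeness]
Take the optimal packing $\PP$ from Lemma~\ref{lem:foreign} and perform the exchange
with $\RR=\QQ_1$. No discarded clique is foreign, so by (d) no edge is lost, and
$\PP_\RR$ is optimal. Every edge at a vertex $u\in C$ lies in $C$ or in $C^u$, and is
therefore an $\RR$-edge. By (a), all vertices of $C$ are free, so $C=C'\in\PP_\RR$.
\end{proof}

\section{Finishing the Proof}

It remains to bound the size of a reduced instance and to remove its capacities.

\begin{lemma}\label{lem:size}
If $(G,b,k)$ has a solution and none of the three rules applies, then $G$ has maximum
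degree at most $7k+4$ and has at most $2k(7k+5)^3$ vertices.
\end{lemma}

\begin{proof}
Let $\PP$ be a solution and let $Z$ be the set of endpoints of uncovered edges, so
that $|Z|\le 2k$. If $X\in\PP$ has three vertices $x,y,z$ outside $Z$, then
$X=N[x]\cap N[y]\cap N[z]$ by Observation~\ref{obs:two}, and $X$ is a candidate. This
would be the case for any member with at least $3k+4$ vertices. As Reduction
Rule~\ref{rule:large} does not apply, all members have at most $3k+3$ vertices, and
all degrees are at most $2(3k+2)+k=7k+4$.

Suppose that some vertex $v$ is not within distance three of $Z$. It is not isolated,
so it is in some $C\in\PP$. The members of $\QQ_i(C)$ consist of vertices within
distance $i+1$ of $v$, and hence they avoid $Z$ for $i\le2$. In particular, $C$ is a
candidate. Furthermore, whenever $D\in\PP$ and $u\in D\setminus Z$, the set $D^u$ is
$\{u\}$ or a member of $\PP$. By induction, $\QQ_i(C)\subseteq\PP$ for all $i\le3$.
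So $\QQ_3(C)$ is a packing and Reduction Rule~\ref{rule:local} applies, a
contradiction.

Thus every vertex is within distance three of $Z$, and the degree bound gives
$|V(G)|\le 2k(7k+5)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k$ is less than the number of edges, as otherwise the answer is
yes. Give every vertex capacity two and apply the three rules exhaustively. Each
application takes polynomial time, removes a vertex or an edge, and does not increase
$k$. Let $(G,b,k)$ now denote the result, in which all capacities are $1$ or $2$.
Reject if it violates either bound of Lemma~\ref{lem:size}.

Otherwise, greedily partition the vertices of capacity $1$ into at most $7k+5$
nonempty independent sets. For each such set $I$, add $3k+3$ new vertices and turn
them, together with $I$, into a clique $K_I$. Call the resulting graph $G^*$ and
output $(G^*,k)$. The number of vertices of $G^*$ is at most
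\[
  2k(7k+5)^3+(7k+5)(3k+3)=\bigO{k^4}.
\]

To see that the output is equivalent, give all vertices of $G^*$ capacity two. The
cliques $K_I$ are pairwise disjoint and contain no edge of $G$. Each has at least
$3k+4$ vertices, and each is maximal because it is the closed neighborhood of any of
its new vertices. By Lemma~\ref{lem:large}, we can safely commit them one after
another. If we then delete the new vertices, which have become isolated, we obtain
exactly $(G,b,k)$. By Theorem~\ref{thm:krausz}, $(G^*,k)$ is therefore a yes-instance
if and only if $(G,b,k)$ has a solution, and this holds if and only if the input is a
yes-instance.
\end{proof}

\section{Concluding Remarks}

The exponent in Theorem~\ref{thm:main} reflects the three rounds used to build
$\QQ_3(C)$. A safe rule that needs only two rounds would give a cubic kernel by the
same count. Our argument does not address the variants raised in~\cite{EibenL20}. If
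edges may be added, then members of a packing need not be cliques of $G$ and
Observation~\ref{obs:local}(ii) no longer applies to them. For line graphs of
multigraphs, two members may share several vertices and Observation~\ref{obs:two}
fails. It would be interesting to know whether cliques can still be committed one at
a time in these settings.

\end{document}
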